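\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cs}{\mathcal S}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cz}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}

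\begin{document}

\title[Silting objects dual to simple-minded collections]{Silting objects dual to simple-minded collections over proper or non-positive dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a silting object dual to any simple-minded collection in the finite-dimensional derived category of a dg algebra $A$, in two cases. In the first, $A$ has finite-dimensional total cohomology, in arbitrary degrees. In the second, $A$ is non-positive and only $H^0(A)$ is required to be finite-dimensional. The second case extends to complete dg algebras over a commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

Over a finite-dimensional algebra, the simple modules and their projective covers determine each other. In a derived category one may replace the simple modules by a simple-minded collection, and ask for a silting object which plays the part of the projective covers.

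For finite-dimensional algebras such an object exists by work of Rickard \cite{Ri} and Koenig--Yang \cite{KY}. Su and Yang \cite[Theorem 1.1]{SY} obtained it by Koszul duality, for elementary collections over a dg algebra $A$ which is non-positive and \emph{proper}, that is, has finite-dimensional total cohomology. Zhang \cite{Zh} treated non-elementary collections. Fushimi \cite{F1} weakened properness to the condition that every $H^p(A)$ is finite-dimensional (see also \cite{HL,LZ}), and later to the condition that every $H^p(A)$ is finitely generated over a complete local noetherian base \cite[Theorem A]{F3}. All these results assume both non-positivity and a finiteness condition in every degree. We show that either of the two hypotheses of Su and Yang on $A$ suffices, as long as $H^0(A)$ is finite-dimensional.

\begin{theorem}\label{t:one}
Let $A$ be a dg algebra over a field $k$. Assume that one of the following holds:
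\begin{itemize}
\item[(a)] $A$ is proper;
\item[(b)] $A$ is non-positive and $H^0(A)$ is finite-dimensional.
\end{itemize}
Then every simple-minded collection in $\cd_{fd}(A)$ is finite, say $\{X_1,\ldots,X_r\}$, and there is a silting object $M=M_1\oplus\cdots\oplus M_r$ of $\per(A)$, unique up to isomorphism, such that as left $\End(X_j)$-modules
\begin{equation}\label{e:dual}
\Hom(M_i,\Sigma^pX_j)\cong\begin{cases}\End(X_j)&\text{if $i=j$ and $p=0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

In case (a) no silting object is given in advance. It follows that a proper dg algebra is derived equivalent to a non-positive one if and only if its finite-dimensional derived category has a bounded $t$-structure with length heart. This case also applies to arbitrary projective schemes (Corollary~\ref{c:scheme}).

In case (b) neither $\per(A)$ nor $\cd_{fd}(A)$ need be Hom-finite. It is an instance of the next theorem, which also contains \cite[Theorem A]{F3}. Here $\cd_{fl}(A)$ consists of the dg modules whose total cohomology has finite length over $k$.

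\begin{theorem}\label{t:two}
Let $A$ be a non-positive dg algebra over a commutative ring $k$, and let $J$ be the Jacobson radical of $H^0(A)$. Assume that $H^0(A)/J$ has finite length over $k$. Assume also that there is a finitely generated ideal $\fa$ of $k$ such that $J^n\subseteq\fa H^0(A)\subseteq J$ for some $n$ and every $H^p(A)$ is $\fa$-adically complete. Then the conclusion of Theorem~\ref{t:one} holds for the simple-minded collections in $\cd_{fl}(A)$.
\end{theorem}

The correspondences of Koenig and Yang follow in the same generality.

\begin{theorem}\label{t:three}
For $A$ as in Theorem~\ref{t:one} or Theorem~\ref{t:two}, there are order-preserving bijections between
\begin{itemize}
\item[(1)] silting objects of $\per(A)$, up to equivalence,
\item[(2)] simple-minded collections in $\cd_{fl}(A)$, up to isomorphism,
\item[(3)] bounded $t$-structures on $\cd_{fl}(A)$ with length heart,
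\item[(4)] bounded co-$t$-structures on $\per(A)$.
\end{itemize}
\end{theorem}

As in \cite{SY}, the summands of $M$ come from the simple modules over a Koszul dual. The difficulty is to show that these correspond to perfect $A$-modules. In case (b) the usual double Koszul dual can be larger than $A$, because it replaces vector spaces by their biduals. We therefore dualise with respect to \emph{infinite direct sums} of simple modules. In case (a) we show that the simple modules over the Koszul dual are compact, by applying Nakayama's lemma to a functor which preserves products.

Two constructions show the limits of Theorem~\ref{t:one}. It fails for a dg algebra with $H^0(A)=k$ whose cohomology is bounded above and finite-dimensional in each degree (Proposition~\ref{p:heis}). Moreover, among noetherian algebras with finite-dimensional top, the condition on $H^0(A)$ in (b) cannot be weakened (Corollary~\ref{c:sharp}).

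Section~\ref{s:prelim} collects preliminaries, and Section~\ref{s:weight} sets up truncations on the Koszul dual side. The silting object is constructed in Section~\ref{s:complete} for non-positive dg algebras and in Section~\ref{s:proper} for proper ones. Section~\ref{s:main} contains the proofs of the theorems above and the counterexamples.

Throughout, $k$ is a commutative ring, categories are $k$-linear, and modules are right modules unless stated otherwise. If $k$ is a field, we put $D=\Hom_k(?,k)$ and write $\cd_{fd}$ for $\cd_{fl}$. The direct sum and the product of copies of $X$ indexed by a set $U$ are denoted by $X^{(U)}$ and $X^U$.

\section{Silting objects, simple-minded collections and dg algebras}\label{s:prelim}

In this section we fix the terminology and introduce complete dg algebras.

\subsection{Silting objects and simple-minded collections}\label{ss:smc}
Let $\cc$ be a triangulated category with suspension $\Sigma$. We write $\add$ (respectively, $\Add$) for the closure under direct summands and finite (respectively, all) direct sums, and $\thick$ for the thick closure.

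An object $M$ is \emph{silting} if $\Hom(M,\Sigma^pM)=0$ for $p>0$ and $\thick(M)=\cc$. Silting objects with the same additive closure are \emph{equivalent}. A possibly infinite family $\{X_i\}_{i\in I}$ is a \emph{simple-minded collection} if
\begin{itemize}
\item[--] $\Hom(X_i,\Sigma^pX_j)=0$ for $p<0$, and for $p=0$ when $i\neq j$,
\item[--] each $\End(X_i)$ is a division ring,
\item[--] $\thick(X_i\mid i\in I)=\cc$.
\end{itemize}
Taking the simple objects of the heart is a bijection from bounded $t$-structures with length heart to isomorphism classes of simple-minded collections; see \cite{Al,KY}, and \cite{Sch} for infinite collections. In particular every simple-minded collection is a basis of $K_0(\cc)$, so all of them have the same cardinality. We say that $M_1\oplus\cdots\oplus M_r$ is \emph{dual} to $\{X_1,\ldots,X_r\}$ if \eqref{e:dual} holds.

\subsection{Non-positive dg algebras}\label{ss:dg}
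We use \cite{Ke} for derived categories of dg algebras and dg categories. Let $A$ be a dg $k$-algebra and let $M$ be a $K$-projective silting object of $\per(A)=\thick(A)$. Its \emph{truncated dg endomorphism algebra} is the standard truncation $B=\sigma^{\leq0}\cEnd_A(M)$. The functor $\RHom_A(M,?)$ is an equivalence $\cd(A)\to\cd(B)$ which sends $M$ to $B$, and it restricts to equivalences on $\per$ and on $\cd_{fl}$.

Now let $A$ be \emph{non-positive}, that is, $A^p=0$ for $p>0$. The standard $t$-structure on $\cd(A)$ has heart $\Mod H^0(A)$. Let $J$ be the radical of $H^0(A)$ and put $S=H^0(A)/J$. We say that $A$ has \emph{finite top} if $S$ has finite length over $k$. In this case the simple $H^0(A)$-modules $S_1,\ldots,S_r$ form a simple-minded collection in $\cd_{fl}(A)$.

\begin{lemma}\label{l:nak}
Let $A$ be non-positive with finite top.
\begin{itemize}
\item[(a)] Let $0\neq N\in\per(A)$. The largest $q$ with $H^q(N)\neq0$ is also the largest $q$ with $\Hom(N,\Sigma^{-q}S)\neq0$.
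\item[(b)] If $M=\bigoplus M_i\in\per(A)$ is dual to $\{S_1,\ldots,S_r\}$, then $\add(M)=\add(A)$ and $H^0(M_i)$ is a projective cover of $S_i$. This determines $M_i$ up to isomorphism.
\item[(c)] The truncated dg endomorphism algebra of a silting object $M$ of $\per(A)$ has finite top.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $q$ be maximal with $H^q(N)\neq0$. For an $H^0(A)$-module $V$ we have $\Hom(N,\Sigma^{-p}V)=0$ for $p>q$, and $\Hom(N,\Sigma^{-q}V)=\Hom(H^q(N),V)$. As $N$ is perfect, this functor of $V$ commutes with filtered colimits. So $H^q(N)$ is finitely presented and has a simple quotient.

(b) Write $S\cong\bigoplus S_i^{n_i}$ and put $N=\bigoplus M_i^{n_i}$. By (a) and its proof, $H^p(N)=0$ for $p>0$ and the top of $H^0(N)$ is isomorphic to $S$. Choose $A\to N$ inducing an isomorphism on the tops of $H^0$. It induces bijections on $\Hom(?,\Sigma^pS)$ for all $p$, so its cone vanishes by (a). The assertions follow, because $H^0$ identifies $\add(A)$ with the category of finitely generated projective $H^0(A)$-modules.

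(c) The $\End(M)$-module $\bigoplus_p\Hom(M,\Sigma^pS)$ has finite length over $k$, so its annihilator has finite colength. If $f$ lies in the annihilator, then the cone of $1-f$ vanishes by (a). Hence the annihilator is contained in the radical.
\end{proof}

\subsection{Complete dg algebras}
Let $A$ be non-positive with finite top and put $\cs=\thick(\Add S)$. We call $A$ \emph{complete} if there is a sequence $\cdots\to G_2\to G_1\to G_0=A$ in $\cd(A)$ such that
\begin{itemize}
\item[(C1)] the cone of each $G_{n+1}\to G_n$ belongs to $\cs$,
\item[(C2)] $\varinjlim_n\Hom(G_n,T)=0$ for all $T\in\cs$,
\item[(C3)] $\holim_nG_n=0$.
\end{itemize}
The use of Koszul complexes in the next proof follows \cite[Section 3]{F3}.

\begin{lemma}\label{l:complete}
The dg algebras in Theorem~\ref{t:two} are complete. In particular, a non-positive dg algebra with finite top is complete if $J$ is nilpotent.
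\end{lemma}
\begin{proof}
Let $\fa=(x_1,\ldots,x_m)$; the second assertion is the case $m=0$. Let $K_n$ be the Koszul complex over $k$ on $x_1^n,\ldots,x_m^n$, with the usual maps $K_{n+1}\to K_n$. Put $T_0=0$ and $T_n=\sigma^{\geq-n}(A\otimes_kK_n)$ for $n\geq1$. Let $G_n$ be the cocone of $A\to T_n$.

The cohomology of $T_n$ is bounded and is killed by all $x_i^n$, hence by a power of $J$. So $T_n\in\cs$, which gives (C1).

It suffices to check (C2) for $T=\Sigma^pS^{(U)}$. For large $n$ we have $\Hom(T_n,T)=H^0\cHom_k(K_n,T)$. The $x_i$ act as zero on $T$. So the differentials of $\cHom_k(K_n,T)$ vanish, and so do the transition maps on all summands except $\cHom_k(K_n^0,T)=T$. Thus $\varinjlim\Hom(T_n,T)\to\Hom(A,T)$ is bijective, which gives (C2).

Since all $H^p(A)$ are $\fa$-adically complete, $A$ is derived complete, that is, $A\to\holim(A\otimes_kK_n)$ is invertible \cite[Tags 091T, 091U, 091Z]{St}. Truncation changes the cohomology in a given degree for only finitely many $n$. Hence $A\to\holim T_n$ is invertible, which gives (C3).
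\end{proof}

\section{Truncations on the Koszul dual side}\label{s:weight}

In this section we adapt the weight truncations of Keller and Nicol\'as \cite{KN}. In their setting the module category of the generators is semisimple. This fails in Section~\ref{s:complete}, so we restrict the class of objects and give full proofs.

\subsection{Tame objects}\label{ss:tame}
Let $\cf$ be a triangulated category with direct sums, generated by a skeletally small additive subcategory $\cy$ of compact objects. Put
\[
h^p(F)=\Hom(?,\Sigma^pF)|_\cy\in\Mod\cy .
\]
Let $\cf_{\geq n}$ (respectively, $\cf_{\leq n}$) consist of the $F$ with $h^p(F)=0$ for $p<n$ (respectively, $p>n$). Let $\cz$ be a full subcategory with $\cy\subseteq\cz\subseteq\Add\cy$. We call $F$ \emph{tame} if each $h^p(F)$ is isomorphic to $h^0(Z)$ for some $Z\in\cz$. We assume:
\begin{itemize}
\item[(P1)] $\cz$ is abelian and its short exact sequences split;
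\item[(P2)] every object of $\cz$ is tame and belongs to $\cf_{\geq0}$.
\end{itemize}
By Yoneda's lemma,
\begin{equation}\label{e:yoneda}
\Hom(Z,F)\cong\Hom(h^0(Z),h^0(F))\qquad\text{for } Z\in\cz,\ F\in\cf.
\end{equation}
So the modules $h^0(Z)$ are projective, and by (P1) their class is closed under kernels, cokernels and extensions. Therefore the tame objects form a thick subcategory.

\begin{lemma}\label{l:weight}
Let $F$ be tame and let $G\in\cf_{\leq0}$.
\begin{itemize}
\item[(a)] There is a morphism $F\to w(F)$ with $w(F)\in\cf_{\leq0}$ which induces isomorphisms on $h^p$ for $p\leq0$.
\item[(b)] If $F\in\cf_{\geq1}$, then $\Hom(F,G)=0$.
\item[(c)] If $F\in\cf_{\geq0}$, then $\Hom(F,G)\to\Hom(h^0(F),h^0(G))$ is surjective.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Put $F_0=F$. Given a tame object $F_n$, choose $Z_p\in\cz$ and isomorphisms $h^0(Z_p)\cong h^p(F_n)$ for $p\geq1$. By \eqref{e:yoneda} they give a morphism
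\[
C_n=\bigoplus_{p\geq1}\Sigma^{-p}Z_p\longrightarrow F_n .
\]
Let $F_{n+1}$ be its cone. We have $h^q(C_n)=\bigoplus_{1\leq p\leq q}h^{q-p}(Z_p)$. So $C_n$ is tame and lies in $\cf_{\geq1}$, and $F_{n+1}$ is tame. The morphism $C_n\to F_n$ is bijective on $h^1$ and surjective on $h^q$ for $q\geq1$. Hence $F_n\to F_{n+1}$ is bijective on $h^q$ for $q\leq0$ and zero on $h^q$ for $q\geq1$. Take $w(F)=\hocolim F_n$.

(b) By \eqref{e:yoneda} we have $\Hom(C_n,G)=0$ for all $n$. So every morphism $F\to G$ factors through $w(F)$, which is zero.

(c) Choose a triangle $Z\to F\to C\to\Sigma Z$ with $Z\in\cz$ and $h^0(Z)\to h^0(F)$ bijective. Then $\Sigma^{-1}C$ is tame and lies in $\cf_{\geq1}$. By (b), $\Hom(F,G)\to\Hom(Z,G)$ is surjective. Now apply \eqref{e:yoneda}.
\end{proof}

\subsection{Finite objects}
Let $Y_1,\ldots,Y_r\in\cy$ be pairwise non-isomorphic simple objects of $\cz$. Put $Y=\bigoplus Y_i$, $W_i=w(Y_i)$ and $W=\bigoplus W_i$. Let $\cf^f$ consist of the objects $F$ with $\bigoplus_ph^p(F)\in\add h^0(Y)$. As above, this is a thick subcategory.

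\begin{lemma}\label{l:finite}
\begin{itemize}
\item[(a)] If $h^p(F)=0$ for $p\neq0$ and $h^0(F)\cong\bigoplus h^0(Y_i)^{n_i}$, then $F\cong\bigoplus W_i^{n_i}$.
\item[(b)] $W$ is a silting object of $\cf^f$.
\item[(c)] $\Hom(Y_j,\Sigma^pW_i)$ is isomorphic to $\End(Y_j)$ if $i=j$ and $p=0$, and vanishes otherwise. The $\Hom(Y_j,W)$ are precisely the simple left $\End(W)$-modules.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Lift the isomorphism on $h^0$ by Lemma~\ref{l:weight}(c).

(b) Lemma~\ref{l:weight}(b) gives $\Hom(W,\Sigma^pW)=0$ for $p>0$. Let $0\neq F\in\cf^f$. After a shift, its lowest non-zero cohomology is $h^0(F)$. Then $w(F)\in\add(W)$ by (a), and the cocone of $F\to w(F)$ has fewer non-zero $h^p$ than $F$. By induction $F\in\thick(W)$.

(c) The first assertion holds by construction. The map
\[
\End(W)\longrightarrow\End(h^0(W))=\prod_j\End(Y_j)
\]
is surjective by Lemma~\ref{l:weight}(c). Its kernel lies in the radical, since $1-f$ is invertible whenever $h^0(f)=0$. This gives the second assertion.
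\end{proof}

\section{Constructing silting objects over complete dg algebras}\label{s:complete}

In this section $A$ is a complete dg algebra and $\{X_1,\ldots,X_r\}$ is a simple-minded collection in $\cd_{fl}(A)$. Any such collection is finite, because the standard one is. Put $X=\bigoplus X_i$ and $\Delta=\End(X)$. The division ring $\End(X_i)$ embeds in $\End_k(H^*(X_i))$, so $\Delta$ is a semisimple ring of finite length over $k$.

\subsection{Infinite direct sums}
The following properties are typical of endofinite objects; compare \cite{KR}.

\begin{lemma}\label{l:add}
\begin{itemize}
\item[(a)] $\Hom(X,?)\colon\Add X\to\Mod\Delta$ is an equivalence.
\item[(b)] $\Hom(X',\Sigma^pX'')=0$ for $X',X''\in\Add X$ and $p<0$.
\item[(c)] For each $N\in\cd(A)$, the restriction of $\Hom(N,?)$ to $\Add X$ is representable.
\end{itemize}
\end{lemma}
\begin{proof}
The functor $\Hom(X,?)\colon\cd(A)\to\Mod\Delta$ has a left adjoint $V\mapsto V\otimes X$, which sends $\bigoplus\End(X_i)^{(U_i)}$ to $\bigoplus X_i^{(U_i)}$. We have $H^p(V\otimes X)=V\otimes_\Delta H^p(X)$, and $H^p(X)$ is a finitely generated projective left $\Delta$-module. Hence $?\otimes X$ preserves products.

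The unit $V\to\Hom(X,V\otimes X)$ is therefore bijective for $V=\Delta^U$. Every $\Delta$-module is a summand of such a product, so $?\otimes X$ is fully faithful. Its essential image is $\Add X$, which proves (a). We also see that every object of $\Add X$ is a summand of some $X^U$, which proves (b). Finally, the functor $V\mapsto\Hom(N,V\otimes X)$ preserves products, and it is exact because $\Delta$ is semisimple. By Watts' theorem \cite{Wa}, an additive functor from a module category to abelian groups which preserves limits is representable. This proves (c).
\end{proof}

\subsection{The large Koszul dual}
Fix a sequence $(G_n)$ satisfying (C1)--(C3). Choose an uncountable cardinal $\kappa$ such that $\lambda<\kappa$ implies $2^\lambda<\kappa$. We take $\kappa$ so large that it exceeds the cardinality of $\bigoplus_p\Hom(S,\Sigma^pS)$ and that all cones in (C1) belong to
\[
\cs_\kappa=\thick(S^{(U)}\mid |U|<\kappa).
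\]
By d\'evissage,
\begin{equation}\label{e:size}
|\Hom(N,T)|<\kappa\qquad\text{for } N\in\cs_\kappa,\ T\in\cd_{fl}(A).
\end{equation}

Choose a $K$-injective representative of each isomorphism class in $\cs_\kappa$, and let $\ce$ be the small dg category formed by these dg modules. Let $\cf$ be the derived category of left dg $\ce$-modules. The dg functor $N\mapsto\cHom_A(N,?)|_\ce$ induces a triangle functor
\[
\Psi\colon\cd(A)^{op}\longrightarrow\cf .
\]
The objects $\Psi T$ with $T\in\cs_\kappa$ are compact and generate $\cf$. By Yoneda's lemma, $\Psi$ induces bijections
\begin{equation}\label{e:psi}
\Hom(N,T)\cong\Hom(\Psi T,\Psi N)\qquad\text{for } N\in\cd(A),\ T\in\cs_\kappa.
\end{equation}
Note that $\cf$ and $\Psi$ do not depend on $X$.

Let $\Add_\kappa X$ consist of the summands of the $X^{(U)}$ with $|U|<\kappa$. Since $\thick(X)=\thick(S)$, we have $\thick(\Add_\kappa X)=\cs_\kappa$. Put
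\[
\cy=\cz=\Psi(\Add_\kappa X),\qquad Y_i=\Psi X_i .
\]
Then $\cy$ generates $\cf$. The $\cy$-modules are the covariant additive functors on $\Add_\kappa X$, and $h^p(\Psi N)=\Hom(N,\Sigma^p?)$. Lemma~\ref{l:add}(a) gives (P1). If $N\in\cs_\kappa$, then the representing object in Lemma~\ref{l:add}(c) lies in $\Add_\kappa X$, by \eqref{e:size} for $T=X$. Together with Lemma~\ref{l:add}(b) this gives (P2). So Section~\ref{s:weight} applies.

\begin{proposition}\label{p:koszul}
$\Psi$ restricts to an equivalence $\per(A)^{op}\to\cf^f$.
\end{proposition}
\begin{proof}
Step 1: The subcategory $\cf^f$ does not depend on $X$. Consider the following conditions on $F\in\cf$, for all $T\in\cd_{fl}(A)$ and all sets $U$ with $|U|<\kappa$:
\begin{itemize}
\item[(F1)] $\bigoplus_p\Hom(\Psi T,\Sigma^pF)$ has finite length over $k$;
\item[(F2)] the canonical map $\Hom(\Psi T,F)^{(U)}\to\Hom(\Psi(T^{(U)}),F)$ is bijective.
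\end{itemize}
By d\'evissage it is enough to impose them when $T$ is a shift of $X$. Using Lemma~\ref{l:add}(a), view $\phi=\bigoplus_ph^p(F)$ as a functor on the $\Delta$-modules with fewer than $\kappa$ generators. Then (F2) says that the natural map $?\otimes_\Delta\phi(\Delta)\to\phi$ is invertible, and (F1) says that $\phi(\Delta)$ is finitely generated over $\Delta$. As $h^0(Y)$ is the functor $?\otimes_\Delta\Delta$, the two conditions together are equivalent to $F\in\cf^f$.

\smallskip
Step 2: We have $\cf^f=\thick(\Psi A)$. By Step 1 we may take $X_i=S_i$. The object $\Psi A$ satisfies (F1) and (F2) by \eqref{e:psi}. Moreover $h^p(\Psi A)=0$ for $p\neq0$, and $h^0(\Psi A)$ is non-zero on every $S_i$. By Lemma~\ref{l:finite}(a) we get $\add(\Psi A)=\add(W)$, and Lemma~\ref{l:finite}(b) gives the claim.

\smallskip
Step 3: $\Psi$ is fully faithful on $\per(A)$. Let $\Psi A\to Q$ be a $K$-injective resolution. For a dg $A$-module $N$ consider the chain map
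\[
\eta_N\colon N=\cHom_A(A,N)\longrightarrow\cHom_\ce(\Psi N,Q).
\]
This is a natural transformation of dg functors, and on cohomology it is the map induced by $\Psi$. By \eqref{e:psi}, its mapping cone $C(N)$ is acyclic for $N\in\cs_\kappa$.

After taking $K$-projective resolutions, we may assume that $(G_n)$ is an inverse system of dg modules. By (C1), all maps $C(G_{n+1})\to C(G_n)$ are quasi-isomorphisms. Hence $C(A)$ is quasi-isomorphic to $\holim C(G_n)$, which is the cone of
\[
\holim G_n\longrightarrow\cHom_\ce(\hocolim\Psi G_n,Q).
\]
The source is acyclic by (C3) and the target is acyclic by (C2). So $\eta_A$ is a quasi-isomorphism, and the claim follows by d\'evissage.

Since $\per(A)$ is idempotent complete, its essential image is $\thick(\Psi A)=\cf^f$.
\end{proof}

\subsection{The silting object}

\begin{proposition}\label{p:complete}
There is a silting object $M$ of $\per(A)$ which is dual to $\{X_1,\ldots,X_r\}$, and such that the $\Hom(M,X_j)$ are precisely the simple $\End(M)$-modules.
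\end{proposition}
\begin{proof}
By Proposition~\ref{p:koszul} there are $M_i\in\per(A)$ with $\Psi M_i\cong W_i$. Their sum has the stated properties by Lemma~\ref{l:finite} and \eqref{e:psi}.
\end{proof}

\section{Constructing silting objects over proper dg algebras}\label{s:proper}

In this section $k$ is a field and $A$ is a proper dg algebra, so that $\per(A)\subseteq\cd_{fd}(A)$. Let $\{X_i\}_{i\in I}$ be a simple-minded collection in $\cd_{fd}(A)$. Each $\End(X_i)$ embeds in $\End_k(H^*(X_i))$ and is therefore finite-dimensional. We do not assume that $\cd_{fd}(A)$ is Hom-finite or that the heart has an injective cogenerator; for Koszul duality under these assumptions see \cite{F2}.

We will use the following observation twice. Let $\Theta\colon\cf\to\cd(A)$ be a triangle functor from a compactly generated category, which preserves direct sums and is fully faithful on compact objects. If $K$ is compact and $\Theta K$ is perfect, then
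\begin{equation}\label{e:theta}
\Hom(K,F)\xrightarrow{\ \sim\ }\Hom(\Theta K,\Theta F)\qquad\text{for all }F\in\cf.
\end{equation}
Indeed, this holds for compact $F$, and both sides are homological functors of $F$ which preserve direct sums.

\subsection{Compactness of the simple modules over the Koszul dual}

\begin{proposition}\label{p:inj}
The set $I$ is finite. Moreover, with $X=\bigoplus X_i$, there is an object $N=\bigoplus_{i\in I}N_i$ of $\cd_{fd}(A)$ such that
\begin{itemize}
\item[(a)] $\Hom(X_j,\Sigma^pN_i)$ is isomorphic to $\End(X_j)$ if $i=j$ and $p=0$, and vanishes otherwise;
\item[(b)] the $\Hom(X_j,N)$ are precisely the simple left $\End(N)$-modules;
\item[(c)] $N$ is a silting object of the category of those $T\in\cd_{fd}(A)$ for which $\bigoplus_p\Hom(X,\Sigma^pT)$ is finite-dimensional.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\ce$ be the dg category formed by $K$-projective resolutions of the $X_i$. Put $\cf=\cd(\ce)$ and let $Y_i$ be the representable modules. The derived tensor and Hom functors form an adjoint pair
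\[
\Theta\colon\cf\rightleftarrows\cd(A):\!R
\]
with $\Theta Y_i=X_i$. They restrict to quasi-inverse equivalences between the compact objects of $\cf$ and $\thick(X_i\mid i\in I)=\cd_{fd}(A)$. Put $L=R\Theta$.

We apply Section~\ref{ss:tame} with $\cy=\add(Y_i\mid i\in I)$ and $\cz=\Add\cy$. The category $\Mod\cy=\prod_i\Mod\End(X_i)$ is semisimple. So (P1) and (P2) hold, and every object is tame. Put $Y=\prod_iY_i$ and $W=w(Y)$. Then $Y\in\cf_{\geq0}$, the cohomology of $W$ is concentrated in degree $0$, and $\Hom(Y_j,W)\cong\End(X_j)$ for all $j$.

\smallskip
Step 1: $L$ preserves products and $LW$ is compact. Every perfect $A$-module lies in $\cd_{fd}(A)$, so it has the form $\Theta K$ with $K$ compact. Thus \eqref{e:theta} shows that $\Theta$ preserves products. So does $L$, and in particular the unit $Y\to LY$ is invertible. The space $\bigoplus_p\Hom(K,\Sigma^pW)$ is finite-dimensional for compact $K$. By \eqref{e:theta} again, $N=\Theta W$ lies in $\cd_{fd}(A)$. Hence $LW=RN$ is compact.

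We have $\Hom(Y_j,\Sigma^pLW)=\Hom(X_j,\Sigma^pN)$. Consider the lowest cohomology object of $N$ for the bounded $t$-structure defined by the $X_j$. It has finite length, so we obtain:
\begin{itemize}
\item[$(*)$] $\bigoplus_j\Hom(Y_j,\Sigma^pLW)$ vanishes for $p\ll0$, and it is finite-dimensional for the least $p$ for which it is non-zero.
\end{itemize}
Let $m\geq0$ be minimal with $LW\in\cf_{\geq-m}$.

\smallskip
Step 2: We have $L(\cf_{\geq0})\subseteq\cf_{\geq-m}$. Let $F\in\cf_{\geq0}$. The module $h^0(F)$ embeds in a power of $h^0(W)$. By Lemma~\ref{l:weight}(c) the embedding lifts to $\cf$, and we get a triangle
\begin{equation}\label{e:cores}
F'\longrightarrow F\longrightarrow W^U\longrightarrow\Sigma F'\qquad\text{with }F'\in\cf_{\geq1}.
\end{equation}
By iteration we obtain a sequence $\cdots\to F_1\to F_0=F$ with $F_n\in\cf_{\geq n}$, where $F_{n+1}\to F_n$ has cone $\Sigma^{-n}W^{U_n}$. The endomorphism $1-\mathrm{shift}$ of $\prod F_n$ is invertible, because each $h^p$ vanishes on almost all factors. By Step 1, $1-\mathrm{shift}$ is also invertible on $\prod LF_n$. So $\varprojlim h^p(LF_n)=0$ for all $p$. For $p<-m$ the transition maps of this system are bijective, since $L(\Sigma^{-n}W^{U_n})\in\cf_{\geq-m}$. Hence $h^p(LF)=0$ for $p<-m$.

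\smallskip
Step 3: We have $m=0$. Form a triangle $Y\to W\xrightarrow{u}C\to\Sigma Y$. Then $C\in\cf_{\geq0}$ and $h^0(u)=0$. Choose $v\colon C\to W^U$ as in \eqref{e:cores}. By Step 2, $L$ sends the cocone of $v$ into $\cf_{\geq1-m}$, so $h^{-m}(Lv)$ is injective.

Suppose that $m>0$. Then $h^{-m}(LY)=h^{-m}(Y)=0$, so $h^{-m}(Lu)$ is injective too. Each component $f\colon W\to W$ of $vu$ satisfies $h^0(f)=0$, and hence lies in the radical of $\End(W)$. By $(*)$, some $\Hom(Y_j,\Sigma^{-m}LW)$ is a non-zero finite-dimensional left $\End(W)$-module. Its socle is non-zero and is killed by all these components. This contradicts the injectivity of $h^{-m}(L(vu))$.

\smallskip
Step 4: $W$ is compact. By Steps 2 and 3 we have $h^{-1}(LC)=0$, so $h^0(LY)\to h^0(LW)$ is injective. Both $Y\to LY$ and $Y\to W$ are bijective on $h^0$. Therefore the unit $W\to LW$ is injective on $h^0$. As $\Mod\cy$ is semisimple, this injection has a retraction. Since $LW\in\cf_{\geq0}$, Lemma~\ref{l:weight}(c) lifts it to a morphism $LW\to W$. The composite $W\to LW\to W$ is invertible, so $W$ is a summand of the compact object $LW$.

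\smallskip
It follows that $W\cong LW$. By $(*)$ the space $\bigoplus_j\End(X_j)$ is finite-dimensional, so $I$ is finite. Now Lemma~\ref{l:finite} applies. It gives $W\cong\bigoplus W_i$, and $\cf^f=\thick(W)$ consists of compact objects. So $\Theta$ identifies $\cf^f$ with the category in (c), and the objects $N_i=\Theta W_i$ satisfy (a)--(c).
\end{proof}

\subsection{The silting object}

\begin{proposition}\label{p:proper}
There is a silting object of $\per(A)$ dual to $\{X_i\}_{i\in I}$.
\end{proposition}
\begin{proof}
The functor $D$ is a duality between $\cd_{fd}(A)$ and $\cd_{fd}(A^{op})$. Apply Proposition~\ref{p:inj} to $A^{op}$ and $\{DX_i\}$, and dualise the result. We obtain $M\in\cd_{fd}(A)$, dual to $\{X_i\}$, such that the $\Hom(M,X_j)$ are the simple $\End(M)$-modules. It is a silting object of
\[
\Big\{T\in\cd_{fd}(A)\ \Big|\ \dim_k\bigoplus_p\Hom(T,\Sigma^pX)<\infty\Big\}.
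\]
This category contains $A$, so $\per(A)\subseteq\thick(M)$. It remains to prove that $M$ is perfect.

Take $M$ to be $K$-projective and put $B=\sigma^{\leq0}\cEnd_A(M)$. This dg algebra is quasi-isomorphic to $\cEnd_A(M)$, and it is proper because $M\in\thick(X)$. Consider the functor $\Theta={?}\otimes^{\mathbf L}_BM\colon\cd(B)\to\cd(A)$ and its right adjoint $R=\RHom_A(M,?)$. The $RX_j$ are the simple $H^0(B)$-modules, so $DB\in\thick(RX)$. The functor $\Theta$ restricts to an equivalence $\per(B)\to\thick(M)$. Choose $K\in\per(B)$ with $\Theta K\cong A$.

Suppose that $F\in\cd(B)$ satisfies $\Hom(K,\Sigma^pF)=0$ for all $p$. Then $\Theta F=0$ by \eqref{e:theta}. By adjunction, $\Hom(F,\Sigma^pRX)=0$ for all $p$. Hence $DH^{-p}(F)=\Hom(F,\Sigma^pDB)=0$ for all $p$, and $F=0$. Thus $K$ is a compact generator of $\cd(B)$, and $B\in\thick(K)$ by \cite[Section 5.3]{Ke}. Applying $\Theta$ gives $M\in\thick(A)$.
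\end{proof}

\section{Main results and counterexamples}\label{s:main}

In this section we deduce the theorems of the introduction and test their hypotheses.

\subsection{Main results}
By Lemma~\ref{l:complete}, the next theorem contains Theorems~\ref{t:one}, \ref{t:two} and~\ref{t:three}. As in \cite{AI,KY}, we write $M\geq M'$ for silting objects if $\Hom(M,\Sigma^pM')=0$ for all $p>0$. We write $X\geq X'$ for the sums of two simple-minded collections if $\Hom(X',\Sigma^pX)=0$ for all $p<0$.

\begin{theorem}\label{t:main}
Let $A$ be a complete dg algebra, or a proper dg algebra over a field. Every simple-minded collection in $\cd_{fl}(A)$ is finite and has a dual object in $\per(A)$. This object is silting and is unique up to isomorphism. Passing to the dual object is an isomorphism of partially ordered sets from \textup{(2)} to \textup{(1)} in Theorem~\ref{t:three}, and these sets are in order-preserving bijection with \textup{(3)} and \textup{(4)}.
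\end{theorem}
\begin{proof}
The bijection between (2) and (3) was recalled in Section~\ref{ss:smc}. Bounded co-$t$-structures correspond to silting subcategories \cite{MSSS}. A silting subcategory of $\per(A)$ contains an object $M$ with $A\in\thick(M)$, and then equals $\add(M)$ by \cite[Theorem 2.18]{AI}. This gives the bijection between (1) and (4). Under these two bijections the orders become the inclusion of the non-positive parts.

Let $A$ be proper. If (1) and (2) are both empty, there is nothing more to prove. Otherwise $\per(A)$ has a silting object by Proposition~\ref{p:proper}, and we may replace $A$ by its truncated dg endomorphism algebra. This is proper and non-positive, hence complete. So we may assume that $A$ is complete.

Given a simple-minded collection, take $M$ as in Proposition~\ref{p:complete} and let $B$ be its truncated dg endomorphism algebra. It has finite top by Lemma~\ref{l:nak}(c). The equivalence $\cd(A)\to\cd(B)$ sends the $X_j$ to the simple $H^0(B)$-modules. Hence the dual object is unique, by Lemma~\ref{l:nak}(b) for $B$. Moreover, the $X_j$ are the simple objects of the abelian category $\{T\in\cd(A)\mid\Hom(M,\Sigma^pT)=0\text{ for }p\neq0\}$. So they are determined by $\add(M)$, and the map from (2) to (1) is injective.

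Now let $M$ be any silting object and define $B$ in the same way. As $B$ has finite top, the simple $H^0(B)$-modules give a simple-minded collection in $\cd_{fl}(B)\simeq\cd_{fl}(A)$. Its dual object is equivalent to $M$ by Lemma~\ref{l:nak}(b). So the map is surjective.

Finally, let $M$ and $M'$ be dual to $X$ and $X'$, with truncated dg endomorphism algebras $B$ and $B'$. By Lemma~\ref{l:nak}(a) for $B$, we have $M\geq M'$ if and only if $\Hom(M',\Sigma^pX)=0$ for all $p<0$. This says that $X$, viewed in $\cd_{fl}(B')$, has no cohomology in negative degrees. Its lowest non-zero cohomology has a simple submodule, so the condition is equivalent to $X\geq X'$.
\end{proof}

\begin{corollary}\label{c:scheme}
Let $V$ be a projective scheme over a field. The bounded $t$-structures with length heart on $\cd^b(\operatorname{coh}V)$ correspond bijectively to the equivalence classes of silting objects in the category of perfect complexes on $V$.
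\end{corollary}
\begin{proof}
Let $\iota\colon V\to\mathbb P^n$ be a closed embedding and put $G=\bigoplus_{j=0}^n\mathcal O(j)$. We have $\RHom(\iota^*G,F)=\RHom(G,\iota_*F)$ for $F\in\cd(\operatorname{Qcoh}V)$. By Beilinson's theorem \cite{Be}, this complex is acyclic only if $F=0$, and its total cohomology is finite-dimensional exactly when $F\in\cd^b(\operatorname{coh}V)$. So $\iota^*G$ is a compact generator, its derived endomorphism algebra $A$ is proper, and $\cd_{fd}(A)\simeq\cd^b(\operatorname{coh}V)$. Apply Theorem~\ref{t:main}.
\end{proof}

\subsection{Counterexamples}
From now on $k$ is a field. We first show that properness in Theorem~\ref{t:one}(a) cannot be weakened to finiteness in each degree.

\begin{proposition}\label{p:heis}
Let $k$ have characteristic zero. There is a dg algebra $A$ with $H^0(A)=k$, whose cohomology is bounded above and finite-dimensional in each degree, and a simple-minded collection in $\cd_{fd}(A)$ with no dual object in $\per(A)$.
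\end{proposition}
\begin{proof}
Let $B$ be the enveloping algebra of the Heisenberg Lie algebra. It is generated by $x,y$ and a central element $z=xy-yx$. Give it the zero differential and the degrees $|x|=|y|=-2$ and $|z|=-4$. Let $K$ be the cone of $z\colon\Sigma^4B\to B$, and put $A=\cEnd_B(K)$. Since $K$ is quasi-isomorphic to $B/zB=k[x,y]$, we have $H^*(A)\cong k[x,y]\oplus\Sigma^{-5}k[x,y]$. This has the stated properties.

The localising subcategory $\mathcal L$ generated by $K$ consists of the dg modules on whose cohomology $z$ acts locally nilpotently. The functor $\RHom_B(K,?)$ identifies $\mathcal L$ with $\cd(A)$ and $\thick(K)$ with $\per(A)$. We claim that it identifies $\cd_{fd}(B)$ with $\cd_{fd}(A)$. One inclusion is clear.

Let $T\in\mathcal L$ correspond to an object of $\cd_{fd}(A)$. Then $z$ has finite-dimensional kernel on $H^*(T)$ and acts locally nilpotently. Hence $H^*(T)$ is bounded below, and its graded dual $H$ is finitely generated over $k[z]$ by the graded Nakayama lemma. On the finite-dimensional $k(z)$-space $H\otimes_{k[z]}k(z)$, the scalar $z$ is a commutator. Taking traces shows that this space is zero. So $H$ is finite-dimensional, which proves the claim.

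Thus the trivial $B$-module $k$ gives a simple-minded collection in $\cd_{fd}(A)$. By Lemma~\ref{l:nak}(b), a dual object in $\thick(K)\subseteq\per(B)$ would be isomorphic to $B$. But $B\notin\mathcal L$.
\end{proof}

We turn to the condition on $H^0(A)$. Let $\Lambda$ be a $k$-algebra with radical $J$ such that $\Lambda/J$ is finite-dimensional. Following Bass \cite{Ba}, $\Lambda$ is \emph{right perfect} if for every sequence $a_1,a_2,\ldots$ in $J$ some product $a_n\cdots a_1$ vanishes. In that case $VJ\neq V$ for every non-zero module $V$.

\begin{proposition}\label{p:bass}
Suppose that $\Lambda$ is not both left and right perfect. Then there is a non-positive dg algebra $A$ with $H^0(A)=\Lambda\times k$, and a simple-minded collection in $\cd_{fd}(A)$ with no dual silting object in $\per(A)$.
\end{proposition}
\begin{proof}
The dualities $\RHom_A(?,A)$ on $\per(A)$ and $D$ on $\cd_{fd}(A)$ preserve the relation \eqref{e:dual}. So we may assume that $\Lambda$ is not right perfect. Choose $a_1,a_2,\ldots\in J$ with $a_n\cdots a_1\neq0$ for all $n$. Let $F\neq0$ be the colimit of the sequence $\Lambda\to\Lambda\to\cdots$ of left multiplications by the $a_n$. Put
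\[
A=\begin{pmatrix}\Lambda&0\\ \Sigma F&k\end{pmatrix},
\]
with zero differential and diagonal idempotents $e,f$. Let $S_1,\ldots,S_r$ be the simple $\Lambda$-modules and let $S_0=fA/\Sigma F$.

Let $i\geq1$. Then $\RHom_A(S_i,S_0)=0$, because $S_i$ has a resolution by sums of copies of $eA$. Next, $\RHom_A(fA,S_i)=0$. Also $\RHom_A(F,S_i)=0$, since it is the homotopy limit of copies of $S_i$ along zero maps. Hence $\RHom_A(S_0,S_i)=0$. It follows that $\{\Sigma^{-2}S_0,S_1,\ldots,S_r\}$ is simple-minded.

Let $M\in\per(A)$ be dual to this collection. Lemma~\ref{l:nak}(b), applied to $\Sigma^2M_0\oplus M_1\oplus\cdots\oplus M_r$, gives $M_0\cong\Sigma^{-2}fA$ and $eA\in\add(M)$. As $\Hom(eA,\Sigma M_0)=F\neq0$, the object $M$ is not silting.
\end{proof}

\begin{corollary}\label{c:sharp}
Assume that $\Lambda/J^2$ is finite-dimensional, as is the case if $\Lambda$ is noetherian. The conclusion of Theorem~\ref{t:one} holds for all non-positive $A$ with $H^0(A)\cong\Lambda\times k$ if and only if $\Lambda$ is finite-dimensional.
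\end{corollary}
\begin{proof}
Sufficiency is Theorem~\ref{t:one}(b). Conversely, $\Lambda$ is right perfect by Proposition~\ref{p:bass}. Choose a finite subset of $J$ which spans $J/J^2$. By K\"onig's lemma there is an $n$ such that all products of $n$ of its elements vanish. So $J^n=J^{n+1}$, and hence $J^n=0$. Each $J^i/J^{i+1}$ is finite-dimensional, so $\Lambda$ is too.
\end{proof}

Without the assumption on $\Lambda/J^2$, it is sufficient that $J$ be nilpotent (Theorem~\ref{t:two}), and necessary that $\Lambda$ be left and right perfect (Proposition~\ref{p:bass}). We do not know what happens for left and right perfect algebras whose radical is not nilpotent.

\end{document}
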